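\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Poi}{\operatorname{Poi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The Exact Worst-Case False Discovery Rate\\ under Independence within the Null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the true null $p$-values are independent and that the false null $p$-values depend on them arbitrarily. Dwork, Su, and Zhang showed that every procedure compliant with the Benjamini--Hochberg critical values then controls a generalized false discovery rate, $\fdr_k$ with $k\ge2$, up to a factor $C_k$. Su later bounded the usual FDR by $q+q\log(1/q)$. Both bounds are sharp only as the nominal level $q$ tends to zero. We determine the exact worst case for every $q\in(0,1)$ and every $k\ge1$. More generally, we do so for every loss that depends on the numbers of false and true discoveries and is nondecreasing in the former. The answer is always given by a Poisson process, and it is approached by the Benjamini--Hochberg procedure itself. The proof shows that the largest possible number of false discoveries, indexed by the number of true discoveries, is a stochastically monotone Markov chain. We also obtain bounds that adapt to the true null proportion and an explicit formula for $C_k$.
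\end{abstract}

\section{Introduction}

In multiple testing, the joint law of the true null statistics is often understood much better than their relation to the false nulls. Moreover, the reported discoveries need not be those with the smallest $p$-values, as happens when noise is added to protect privacy. Error guarantees that survive both difficulties were introduced by Dwork, Su, and Zhang \cite{DSZ} in their analysis of a differentially private version of the Benjamini--Hochberg procedure (BHq) \cite{BH}.

Their guarantee, and its later extension to the usual false discovery rate (FDR) \cite{Su}, are optimal in the limit of a vanishing nominal level. At each fixed level, a gap has remained between the known upper and lower bounds. In this paper, we
\begin{enumerate}
\item close this gap at every level, for a large class of error rates at once, and
\item give the corresponding bound in terms of the true null proportion, which is exact at small levels and has an explicit $O(1/m_0)$ remainder otherwise, $m_0$ being the number of true nulls.
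\end{enumerate}

The two subsections below state these results, and Sections \ref{sec:chain} and \ref{sec:pi0} prove them. Section \ref{sec:private} applies them to the private procedure of \cite{DSZ}, and Section \ref{sec:discussion} describes what is left open. Two elementary computations are placed in the appendix.

\subsection{Finding the exact worst case}

Consider $m$ hypotheses, of which $m_0\ge1$ are true nulls and $m_1=m-m_0$ are false nulls. Write $\pi_0=m_0/m$ and fix a level $0<q<1$. Each true null $p$-value satisfies $\P(p_i\le t)\le t$ for all $t\ge0$. A possibly randomized procedure makes $V$ false and $S$ true discoveries, and $R=V+S$. For $k\ge1$, put
\[
\fdp_k=\frac{V\mathbf 1_{V\ge k}}{\max\{R,1\}},\qquad \fdr_k=\E\,\fdp_k .
\]
The usual FDR is $\fdr_1$.

\begin{definition}[\cite{DSZ}]
A procedure is \emph{BHq-compliant} if no rejected $p$-value exceeds $qR/m$. The $p$-values satisfy \emph{independence within the null} (IWN) if those of the true nulls are jointly independent.
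\end{definition}

The BHq step-up procedure takes the largest $R$ with $p_{(R)}\le qR/m$ and rejects the $R$ smallest $p$-values. It is compliant, and so is its step-down version.

Let $T_0=0$, and let $T_1<T_2<\cdots$ be the points of a unit-rate Poisson process. Theorem 1 of \cite{DSZ} states that IWN and compliance imply
\begin{equation}\label{eq:dsz}
\fdr_k\le C_k\pi_0q\quad(k\ge2),\qquad C_k=\E\Big[\sup_{j\ge k}\frac{j}{T_j}\Big].
\end{equation}
For $0<\lambda<1$ and $k\ge1$, define
\[
M_k(\lambda)=\sup_{j\ge k}\frac{j}{\max\{j,\lceil T_j/\lambda\rceil\}},\qquad D_k(\lambda)=\E M_k(\lambda).
\]
Both are nondecreasing in $\lambda$. Finally, set
\[
q_*=\frac{\pi_0q}{1-q+\pi_0q}\le q .
\]

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $0<q<1$. Under IWN, every BHq-compliant procedure satisfies
\[
\fdr_k\le D_k(q_*)\le D_k(q).
\]
Moreover, for the BHq step-up procedure, the supremum of $\fdr_k$ over all $m$, all $m_0$, and all IWN distributions equals $D_k(q)$.
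\end{theorem}

This is a special case of a statement about general losses. Call a function $\ell(v,s)\ge0$ of two nonnegative integers a \emph{loss} if it is nondecreasing in $v$. For integers $s\ge0$, let
\[
Z_s(\lambda)=\max\{j\ge0:T_j\le\lambda(j+s)\},
\]
which is almost surely finite because $\lambda<1$.

\begin{theorem}\label{thm:loss}
Under IWN, every BHq-compliant procedure and every loss satisfy
\[
\E\,\ell(V,S)\le\E\max_{0\le s\le m_1}\ell(Z_s(q_*),s)\le\E\max_{0\le s\le m_1}\ell(Z_s(q),s).
\]
For each fixed $m_1$ and $q$, the right-hand side is the supremum of $\E\,\ell(V,S)$ for the BHq step-up procedure over all $m_0$ and all IWN distributions.
\end{theorem}

In particular, Theorem \ref{thm:loss} gives the exact worst case of every tail probability $\P(\fdp_k>x)$. It does the same for the variant $\fdr^k=\E[V/R;R\ge k]$ bounded in Theorem 4 of \cite{DSZ}.

The closest earlier work, besides \cite{DSZ}, is that of Su \cite{Su}. He proved
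\begin{equation}\label{eq:su}
\fdr\le\pi_0q+\pi_0q\log\frac1{\pi_0q}\le q+q\log\frac1q
\end{equation}
under positive regression dependence within the nulls (PRDN), a condition implied by IWN. He also introduced $D_1(q)$ and showed that it is a \emph{lower} bound for the worst-case FDR. Our lower bounds use the adversarial construction of \cite{DSZ,Su}. The new part of Theorems \ref{thm:main} and \ref{thm:loss} is the matching upper bound, valid for every finite $m$. More recently, Wei \cite{Wei} found the order of the worst-case FDR for given $m_0$ and $m_1$, together with its leading term at small levels. Li, Zhen, and Deng \cite{LZD} found the exact worst-case familywise error rate for given $m_0$ and $m_1$ under PRDN. For that error rate, the false null $p$-values may all be set to zero. For the FDR, the least favorable number of zeros depends on the true nulls, so all its possible values have to be handled jointly.

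\subsection{Accounting for the true null proportion}

Write $\alpha=\pi_0q$. The effective level $q_*$ can be lowered to $\alpha$ at little or no cost.

\begin{theorem}\label{thm:pi0}
Under IWN, every BHq-compliant procedure satisfies
\[
\fdr_k\le D_k(\alpha)+\frac{22k^2\alpha^2\log(1/\alpha)}{m_0}
\]
for all $k\ge1$. There is also a constant $\alpha_k>0$, depending only on $k$, such that $\fdr_k\le D_k(\alpha)$ whenever $\alpha\le\alpha_k$. As $m\to\infty$ with $q$ and $\pi_0\in(0,1)$ fixed, the worst-case $\fdr_k$ of the BHq step-up procedure tends to $D_k(\alpha)$.
\end{theorem}

The next proposition makes these quantities explicit. Its first part improves \eqref{eq:dsz} strictly for every $k\ge2$, $q$, $m$, and $m_0$. Let $\gamma$ be Euler's constant, and put
\[
F_k(a)=1-(1-a)\sum_{j=0}^{k-1}\e^{-ja}\frac{(ja)^j}{j!}\qquad(0<a<1).
\]

\begin{proposition}\label{prop:explicit}
Assume IWN and BHq-compliance.
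\begin{enumerate}
\item For $k\ge2$, both $\fdr_k$ and $D_k(\alpha)$ are at most
\[
C_k\alpha-\alpha\int_0^\alpha\frac{F_k(a)}{a^2}\dd a<C_k\alpha .
\]
The constants are given by
\begin{gather*}
C_2=2-\frac1\e+\int_0^1\frac{1-\e^{-a}}a\dd a=2.4287\ldots,\\
C_{k+1}=C_k-\frac{\P(\Poi(k)\ge k-1)}{k(k-1)}-\frac{\e^{-k}k^{k-1}}{k!}.
\end{gather*}
\item For $k=1$,
\[
D_1(\alpha)=1-\int_\alpha^1\exp\Big(-\sum_{r\ge1}\frac{\P(\Poi(\alpha r)\ge xr)}r\Big)\dd x .
\]
Moreover, $\alpha(\log\frac1\alpha+\gamma)\le D_1(\alpha)<\alpha(\log\frac1\alpha+1)$, and both $\fdr$ and $D_1(\alpha)$ are at most
\[
\alpha\Big(\log\frac1\alpha+\gamma\Big)+\alpha^2\Big(\log\frac1\alpha+\frac12\Big).
\]
\end{enumerate}
\end{proposition}

The constants $C_k$ were estimated by simulation in \cite{DSZ}. As an illustration of the second part, suppose that the FDR must be at most $10\%$ for all $m$ and all IWN distributions. The level $q=0.0024$ is shown to suffice in \cite{DSZ}, and \eqref{eq:su} allows $q\approx0.0205$. The results above show that $q=0.0223$ suffices and that $q=0.0230$ does not.

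\section{Proving the Exact Bound Using a Markov Chain}\label{sec:chain}

This section proves Theorems \ref{thm:main} and \ref{thm:loss}. We first bound $V$ by a process that involves only the true nulls. This process is a Markov chain with the same transitions as $(Z_s)$. The transitions preserve stochastic order, so it suffices to compare the two chains at a single index. From now on, $n=m_0$.

\subsection{Reducing to the true nulls}

After enlarging the probability space, there are i.i.d.\ uniform variables $U_1,\ldots,U_n$ on $(0,1)$ that lie below the respective true null $p$-values. Indeed, if $p_i$ has distribution function $G_i$, draw $U_i$ uniformly from $[G_i(p_i-),G_i(p_i)]$, using independent randomness for each $i$, and note that $G_i(p_i)\le p_i$. Put $L=m/q$, $X_i=LU_i$, and $X_{(0)}=0$. Define
\begin{equation}\label{eq:Vs}
V_s=\max\{0\le j\le n:X_{(j)}\le j+s\}.
\end{equation}

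\begin{lemma}\label{lem:reduce}
Every BHq-compliant procedure satisfies $V\le V_S$. Consequently,
\[
\ell(V,S)\le\max_{0\le s\le m_1}\ell(V_s,s)
\]
for every loss. For each loss, there is an IWN distribution under which the BHq step-up procedure attains equality.
\end{lemma}

\begin{proof}
At least $V$ of the $U_i$ are at most $q(V+S)/m$. Hence $X_{(V)}\le V+S$, which gives $V\le V_S$.

For equality, take the $U_i$ as the true null $p$-values, and let $s$ be the smallest maximizer of $\ell(V_s,s)$. Set $s$ false null $p$-values to $0$ and the others to $1$. Since $q<1$, the step-up procedure rejects exactly the $s$ zeros and $V_s$ true nulls.
\end{proof}

\subsection{Comparing the two chains}

Definition \eqref{eq:Vs} makes sense for $n\ge0$ i.i.d.\ uniform points on any interval $[0,L]$ with $L>n+s$, and we work in this generality here. Applied to the Poisson points $T_j/\lambda$, the same definition gives $Z_s=Z_s(\lambda)$.

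We use the identity of Simes \cite{Simes}: for $N$ i.i.d.\ uniform points on $[0,y]$ with $y\ge N$,
\begin{equation}\label{eq:simes}
\P(\text{the $i$th smallest point exceeds $i$ for every $i$})=1-N/y .
\end{equation}
For a Poisson process of rate $\lambda<1$, the corresponding probability is $1-\lambda$. To see this, condition on the number $N_r$ of points in $[0,r]$. The requirements with $i\le r$ hold with probability $\E(1-N_r/r)_+$, which tends to $1-\lambda$.

The marginal laws in the next lemma are classical; see Finner and Roters \cite{FR}. We use the convention $0^0=1$.

\begin{lemma}\label{lem:markov}
With $r=v+s$,
\begin{align}
\P(V_s=v)&=\Big(1-\frac{n+s}L\Big)\binom nv\Big(\frac rL\Big)^v\Big(1-\frac rL\Big)^{n-v-1},&&0\le v\le n,\label{eq:lawV}\\
\P(Z_s=v)&=(1-\lambda)\,\e^{-\lambda r}\frac{(\lambda r)^v}{v!},&&v\ge0.\label{eq:lawZ}
\end{align}
Read in the direction of decreasing $s$, both processes are Markov chains. For both, the probability of moving from $v$ at index $s+1$ to $w$ at index $s$ is
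\begin{equation}\label{eq:kernel}
K_s(v,w)=\binom vw\frac{(w+s)^w(v-w+1)^{v-w-1}}{(v+s+1)^v},\qquad0\le w\le v.
\end{equation}
\end{lemma}

\begin{proof}
We have $V_s=v$ if and only if exactly $v$ points lie in $[0,r]$ and, for every $i$, the $i$th point beyond $r$ exceeds $r+i$. The first event has a binomial probability. Given it, the second has probability
\[
1-\frac{n-v}{L-r}=\frac{L-n-s}{L-r}
\]
by \eqref{eq:simes}. This proves \eqref{eq:lawV}, and \eqref{eq:lawZ} follows in the same way.

On $\{V_{s+1}=v\}$, the values at indices above $s+1$ are determined by $v$ and the points beyond $v+s+1$. The values at indices below $s+1$ are determined by the $v$ points in $[0,v+s+1]$. Given this event and the points beyond $v+s+1$, those $v$ points are distributed as an i.i.d.\ uniform sample. The same is true in the Poisson model. This proves the Markov property. The transition law is \eqref{eq:lawV} with $n=v$ and $L=v+s+1$, which is \eqref{eq:kernel}.
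\end{proof}

Thus the transitions do not depend on $n$, $L$, or $\lambda$. They are also monotone.

\begin{lemma}\label{lem:monotone}
The law $K_s(v,\cdot)$ is stochastically nondecreasing in $v$.
\end{lemma}

\begin{proof}
Let $w\le v$, and put $u=v-w$ and $t=v+s+1$. By \eqref{eq:kernel},
\[
\frac{K_s(v+1,w)}{K_s(v,w)}=(v+1)\Big(1+\frac1{u+1}\Big)^u\frac{t^v}{(t+1)^{v+1}}.
\]
The middle factor increases with $u$, being the product of the increasing sequences $(1+\frac1{u+1})^{u+1}$ and $\frac{u+1}{u+2}$. The last factor decreases with $t$ for $t\ge v$. The ratio is therefore at most its value at $u=v$ and $t=v+1$, which is $(v+1)/(v+2)<1$. Since $K_s(v,\cdot)$ is supported on $\{0,\ldots,v\}$, its distribution function is everywhere at least that of $K_s(v+1,\cdot)$.
\end{proof}

To compare the initial laws, we need a calculus fact whose proof is in the appendix.

\begin{lemma}\label{lem:h}
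Let $d>0$ and $0<\tau<1/\e$, and put
\[
h(N)=\frac{N(N+d-1)^{N-2}}{(N+d)^{N-1}}.
\]
For every integer $N\ge1$, if $h(N)\ge\tau$, then $h(N+1)\ge\tau$.
\end{lemma}

\begin{lemma}\label{lem:start}
If $n\ge1$ and $n/(L-s)\le\lambda<1$, then $V_s$ is stochastically dominated by $Z_s(\lambda)$.
\end{lemma}

\begin{proof}
Let $g(v)=\P(V_s=v)/\P(Z_s=v)$. Since $\log(1-s/L)\ge-s/(L-s)$,
\[
\P(V_s=0)=\Big(1-\frac n{L-s}\Big)\Big(1-\frac sL\Big)^n\ge(1-\lambda)\e^{-\lambda s}.
\]
Hence $g(0)\ge1$. For $0\le v<n$, equations \eqref{eq:lawV} and \eqref{eq:lawZ} give
\[
\frac{g(v+1)}{g(v)}=\frac{h(n-v)}\tau,\qquad\text{with } d=L-n-s,\quad\tau=\lambda\e^{-\lambda}<\frac1\e .
\]
By Lemma \ref{lem:h}, once this ratio falls below $1$, it stays below $1$. Also $g(v)=0$ for $v>n$. So $g$ is first nondecreasing and then nonincreasing. Because $g(0)\ge1$, the set $\{v:g(v)\ge1\}$ is an interval starting at $0$.

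The differences $\P(V_s=v)-\P(Z_s=v)$ are therefore first nonnegative and then negative. They sum to zero, so all their partial sums are nonnegative.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Return to $L=m/q$, so that $n/(L-m_1)=q_*$. By Lemma \ref{lem:start}, we may couple the initial values so that $V_{m_1}\le Z_{m_1}(q_*)$. We now apply the usual coupling of monotone Markov chains \cite{Daley}. For $s=m_1-1,\ldots,0$, generate the next value of each chain by evaluating the quantile function of its transition law at one common, fresh uniform variable. By Lemma \ref{lem:markov}, each chain has the correct joint law. By Lemma \ref{lem:monotone},
\[
V_s\le Z_s(q_*)\qquad\text{simultaneously for all }0\le s\le m_1 .
\]
Lemma \ref{lem:reduce} now gives the first inequality. The second holds because $Z_s(\lambda)$ is nondecreasing in $\lambda$.

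For sharpness, fix $s$ and suppose that $n\to\infty$ with $n/L\to\lambda\in(0,1)$. Then \eqref{eq:lawV} converges to \eqref{eq:lawZ}. Since the transitions agree,
\begin{equation}\label{eq:conv}
(V_0,\ldots,V_s)\longrightarrow(Z_0(\lambda),\ldots,Z_s(\lambda))\quad\text{in total variation}.
\end{equation}
Take $s=m_1$ fixed and let $n\to\infty$, so that $\lambda=q$. The equality case of Lemma \ref{lem:reduce} and Fatou's lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:loss} to $\ell_k(v,s)=v\mathbf 1_{v\ge k}/\max\{v+s,1\}$. By monotone convergence as $m_1\to\infty$, it is enough to show that
\begin{equation}\label{eq:identity}
\sup_{s\ge0}\ell_k(Z_s(\lambda),s)=M_k(\lambda).
\end{equation}
If $Z_s=j\ge k$, then $j+s\ge\max\{j,\lceil T_j/\lambda\rceil\}$, so the left side is at most the right side. Conversely, given $j\ge k$, take $s=(\lceil T_j/\lambda\rceil-j)_+$. Then $Z_s\ge j$, and so $\ell_k(Z_s,s)\ge j/\max\{j,\lceil T_j/\lambda\rceil\}$.
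\end{proof}

\section{Bounds in Terms of $\pi_0q$}\label{sec:pi0}

This section proves Proposition \ref{prop:explicit} and Theorem \ref{thm:pi0}. We now compare the $n$ points on $[0,L]$ with a Poisson process of the same density $n/L=\alpha$. The preceding coupling is not available at this rate in general, so we use a different decomposition.

\subsection{Conditioning on the last crossing}

By Lemma \ref{lem:reduce} and the argument for \eqref{eq:identity},
\[
\fdp_k\le M:=\max_{k\le j\le n}\frac j{\max\{j,\lceil X_{(j)}\rceil\}},
\]
where $M=0$ if $n<k$. For $\alpha<x<1$, write
\[
\theta=1/x,\qquad a=\alpha/x,
\]
and let $\{\theta\}$ denote the fractional part of $\theta$. Then $M<x$ if and only if $X_{(i)}>\lfloor i\theta\rfloor$ for all $k\le i\le n$. The ratios defining $M_k(\alpha)$ tend to $\alpha$ almost surely. Hence $M_k(\alpha)\ge\alpha$, and the same description applies to $\{M_k(\alpha)<x\}$, with the points $T_i/\alpha$ and all $i\ge k$.

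Let $J=\max\{j\ge0:X_{(j)}\le j\theta\}$, and let $J_\infty$ be its Poisson counterpart. Rescaling by $\theta$ and using Lemma \ref{lem:markov} with $s=0$ gives
\begin{align*}
f_j&:=\P(J=j)=(1-a)\binom nj\Big(\frac{aj}n\Big)^j\Big(1-\frac{aj}n\Big)^{n-j-1}\quad(j\le n),\\
c_j&:=\P(J_\infty=j)=(1-a)\e^{-aj}\frac{(aj)^j}{j!},
\end{align*}
with $f_j=0$ for $j>n$. In either model, given that the last crossing is at $j$, the lowest $j$ points form an i.i.d.\ uniform sample from $[0,j\theta]$. Let $\rho_j$ be the probability that the $i$th smallest point of such a sample exceeds $\lfloor i\theta\rfloor$ for all $k\le i\le j$. In particular, $\rho_j=1$ for $j<k$. The requirements with $i>j$ hold automatically, so
\begin{equation}\label{eq:mix}
\P(M<x)=\sum_jf_j\rho_j,\qquad\P(M_k(\alpha)<x)=\sum_jc_j\rho_j .
\end{equation}
Put $\nu_j=f_j-c_j$ and $\nu_j^-=\max\{-\nu_j,0\}$. The following estimates are proved in the appendix.

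\begin{lemma}\label{lem:est}
With the notation above:
\begin{enumerate}
\item[(a)] $\sum_{j<k}\nu_j\ge0$, \ $\nu_0=0$, \ $\nu_1\ge a^2(2-a)(1-a)\e^{-a}/n$, \ and \ $\nu_2\ge-2a^2/n$.
\item[(b)] $\sum_{j\ge2}\nu_j^-/j\le8a^2/n$, and $\sum_{j\ge3}\nu_j^-/j\le Aa^3/n$ for an absolute constant $A$.
\item[(c)] If $n\ge k$ and $a\ge1-1/(4k)$, then $\nu_j\ge0$ for all $j<k$.
\item[(d)] $\rho_j\le\e k^2x/j$ for all $j\ge k$.
\end{enumerate}
\end{lemma}

\subsection{Evaluating the bounds}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Note that $F_k(a)=\P(J_\infty\ge k)>0$. By \eqref{eq:mix} and Lemma \ref{lem:est}(a), both $\P(M\ge x)$ and $\P(M_k(\alpha)\ge x)$ are at most $F_k(\alpha/x)$. Integrating, both $\E M$ and $D_k(\alpha)$ are at most
\[
\alpha+\alpha\int_\alpha^1\frac{F_k(a)}{a^2}\dd a .
\]
On the other hand, $\sup_{j\ge k}j/T_j$ is at least $1$ almost surely, and it is at least $1/a$ with probability $F_k(a)$. Therefore
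\[
C_k=1+\int_0^1\frac{F_k(a)}{a^2}\dd a,
\]
which proves the bound in part 1. The value of $C_2$ follows from $F_2(a)/a^2=(1-\e^{-a})/a+\e^{-a}$.

For the recursion, put $I_l=\int_0^1a^l\e^{-ka}\dd a$. Integration by parts gives $kI_{k-1}=(k-1)I_{k-2}-\e^{-k}$, and hence
\[
C_k-C_{k+1}=\frac{k^k}{k!}(I_{k-2}-I_{k-1})=\frac{k^{k-1}}{k!}(I_{k-2}+\e^{-k}).
\]
It remains to substitute $I_{k-2}=(k-2)!\,k^{1-k}\P(\Poi(k)\ge k-1)$.

Now let $k=1$, and put $N_r=\#\{j\ge1:T_j\le\alpha r\}$. For $\alpha<x<1$, we have $M_1(\alpha)<x$ if and only if $N_r-xr<0$ for all integers $r\ge1$. For any random walk $(W_r)$ started at zero, the Sparre Andersen--Spitzer identity \cite[Section XII.7]{Feller} states that
\[
\P(W_r<0\text{ for all }r\ge1)=\exp\Big(-\sum_{r\ge1}\frac{\P(W_r\ge0)}r\Big).
\]
Taking $W_r=N_r-xr$ and integrating over $x$ gives the formula for $D_1(\alpha)$.

If $T_j\le\alpha\lfloor\theta\rfloor j$ for some $j\ge1$, then $M_1(\alpha)\ge x$. This event has probability $\alpha\lfloor\theta\rfloor$. Since $\int_1^\infty\{\theta\}\theta^{-2}\dd\theta=1-\gamma$,
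\[
D_1(\alpha)\ge\alpha+\alpha\int_1^{1/\alpha}\frac{\lfloor\theta\rfloor}{\theta^2}\dd\theta\ge\alpha\Big(\log\frac1\alpha+\gamma\Big).
\]
For the upper bounds, keep only $j=0,1$ in \eqref{eq:mix}. Here $\rho_1=x\{\theta\}$ and $f_1\ge c_1=a(1-a)\e^{-a}$. So both $\E M$ and $D_1(\alpha)$ are at most
\[
\alpha+\alpha\log\frac1\alpha-\alpha\int_1^{1/\alpha}\frac{\{\theta\}}{\theta^2}(1-\alpha\theta)\e^{-\alpha\theta}\dd\theta,
\]
which is strictly less than $\alpha+\alpha\log(1/\alpha)$. As $(1-a)\e^{-a}\ge1-2a$, it is also at most
\[
\alpha\Big(\log\frac1\alpha+\gamma\Big)+\alpha\int_1^\infty\{\theta\}w(\theta)\dd\theta,\qquad
w(\theta)=\begin{cases}2\alpha/\theta,&\theta\le1/\alpha,\\ \theta^{-2},&\theta>1/\alpha.\end{cases}
\]
The function $w$ is decreasing. Chebyshev's integral inequality on each unit interval bounds the last integral by $\frac12\int_1^\infty w=\alpha(\log\frac1\alpha+\frac12)$.
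\end{proof}

\subsection{Replacing $q_*$ with $\pi_0q$}

\begin{proof}[Proof of Theorem \ref{thm:pi0}]
We may assume $n\ge k$, since otherwise $\fdr_k=0$. Because $M_k(\alpha)\ge\alpha$, integrating \eqref{eq:mix} and substituting $x=\alpha/a$ yields
\begin{equation}\label{eq:gap}
D_k(\alpha)-\E M\ge\frac\alpha n\int_\alpha^1H(a)\dd a,\qquad H(a):=\frac n{a^2}\sum_j\nu_j\rho_j .
\end{equation}
In the sum, the terms with $j<k$ have a nonnegative total, and $\nu_1\ge0$. Parts (b) and (d) of Lemma \ref{lem:est} thus give $H(a)\ge-8\e k^2x$. Since $\int_\alpha^1x\dd a=\alpha\log(1/\alpha)$ and $8\e<22$, the first assertion follows.

For the second assertion, we show that the integral in \eqref{eq:gap} is positive for small $\alpha$, uniformly in $n$. If $k\ge2$, parts (a) and (c) improve the last estimate to
\[
H(a)\ge(2-a)(1-a)\e^{-a}\,\mathbf 1_{a\ge1-1/(4k)}-8\e k^2x .
\]
For $\alpha\le1/2$, the first term integrates to a positive constant depending only on $k$. The integral of the second tends to zero with $\alpha$.

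If $k=1$, then $\rho_1=x\{\theta\}$. Considering which of two points is the larger gives
\[
\rho_2\le2\cdot\frac{\{2\theta\}}{2\theta}\cdot\frac{\theta+1}{2\theta}=\frac{x(1+x)\{2\theta\}}2 .
\]
We have $(2-a)(1-a)\e^{-a}\ge2-5a$ and $2\{\theta\}-\{2\theta\}=\mathbf 1_{\{\theta\}\ge1/2}$. Parts (a), (b), and (d) therefore show that
\[
H(a)\ge x\big(\mathbf 1_{\{\theta\}\ge1/2}-x-(5+\e A)a\big).
\]
Substituting $a=\alpha\theta$, we obtain
\[
\frac1\alpha\int_\alpha^1H(a)\dd a\ge\int_1^{1/\alpha}\frac{\mathbf 1_{\{\theta\}\ge1/2}}\theta\dd\theta-6-\e A,
\]
which tends to infinity as $\alpha\to0$.

Finally, let $m\to\infty$ with $q$ and $\pi_0\in(0,1)$ fixed. By the first assertion, the upper limit of the worst-case $\fdr_k$ is at most $D_k(\alpha)$. Since $m_1\to\infty$, Lemma \ref{lem:reduce} and \eqref{eq:conv} show that the lower limit is at least $\E\max_{s\le s_0}\ell_k(Z_s(\alpha),s)$ for every $s_0$. Let $s_0\to\infty$ and use \eqref{eq:identity}.
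\end{proof}

\section{FDR Control of PrivateBHq}\label{sec:private}

Proposition 4.1 of \cite{DSZ} states that PrivateBHq, with the noise scale and cutoffs specified there, is BHq-compliant with probability at least $1-0.1q$. Theorem 5 of that paper deduces $\fdr_k\le(C_k+0.1)q$ for $k\ge2$. The same procedure satisfies a strictly smaller bound, which also covers the usual FDR.

\begin{corollary}
Under IWN, a procedure that is BHq-compliant with probability at least $1-\beta$ satisfies $\fdr_k\le D_k(q_*)+\beta$ for every $k\ge1$. For PrivateBHq in the setting just described, one may take $\beta=0.1q$.
\end{corollary}

\begin{proof}
For the analysis only, replace the output by the empty set whenever compliance fails. The resulting procedure is compliant, and $\fdr_k$ changes by at most $\beta$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Under IWN, no finite testing problem is less favorable to a compliant procedure than the Poisson limit at the same nominal level. This holds for every loss, and it identifies the worst-case $\fdr_k$ for all $k$ and $q$.

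Independence cannot be relaxed to PRDN in Theorem \ref{thm:main}. Repeat each of many independent uniform true null $p$-values $b\ge k$ times, which preserves PRDN. As $m_1\to\infty$ and $\pi_0\to1$, the construction of Lemma \ref{lem:reduce} gives a limiting $\fdr_k$ of at least
\[
\E\sup_{j\ge1}\frac{bj}{\max\{bj,\lceil bT_j/q\rceil\}}.
\]
As $b\to\infty$, this tends to $\E\min\{1,q\sup_jj/T_j\}=q+q\log(1/q)$. So the gap between $D_k(q)$ and the last bound in \eqref{eq:su} is a real difference between the two assumptions.

One question remains open here. If $\pi_0$ is prescribed along with $q$, we have proved $\fdr_k\le D_k(\pi_0q)$ without a remainder only for $\pi_0q\le\alpha_k$, and the value of $\alpha_k$ given by the proof is small. We expect that the $O(1/m_0)$ term in Theorem \ref{thm:pi0} can be removed at every level, but we have not proved this.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:h}]
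We have $h(1)=1/d$ and $h(2)=2/(2+d)\ge\min\{1/d,1/2\}$. This settles $N=1$.

For real $N\ge2$, put $y=N+d$, $t=N/y$, and
\[
\phi(N)=1+\log h(N)=1+\log t+(N-2)\log(1-1/y).
\]
Differentiating with respect to $N$ gives
\[
y\phi'+2\phi=1+\frac1t+2\log t+(y+2N-4)\log\Big(1-\frac1y\Big)+\frac{N-2}{y-1}.
\]
We use $1/t+2\log t\ge t$ for $0<t\le1$, together with the trapezoidal bound
\[
-\log\Big(1-\frac1y\Big)=\int_{y-1}^y\frac{\mathrm du}u\le\frac12\Big(\frac1y+\frac1{y-1}\Big).
\]
Since $y>2$, these give
\[
y\phi'+2\phi\ge\frac2y-\frac1{2(y-1)}>0 .
\]
Thus $y^2\phi(N)$ is increasing in $N$. Let $\eta=-1-\log\tau>0$. If $h(N)\ge\tau$, then
\[
(y+1)^2\phi(N+1)\ge y^2\phi(N)\ge-\eta y^2\ge-\eta(y+1)^2,
\]
and so $h(N+1)\ge\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:est}]
Write $g_j=f_j/c_j$. For $j\le n$,
\[
g_j=\e^{aj}\Big(1-\frac{aj}n\Big)^{n-j-1}\prod_{i=0}^{j-1}\Big(1-\frac in\Big).
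\]

(a) The first claim is Lemma \ref{lem:start} with $s=0$, $L=n/a$, and $\lambda=a$. Clearly $g_0=1$. For $n\ge2$,
\[
\log g_1\ge a-\frac{(n-2)a}{n-a}\ge\frac{a(2-a)}n,
\]
while for $n=1$ we have $\log g_1=a-\log(1-a)\ge2a$. The bound on $\nu_1$ follows from $\nu_1\ge c_1\log g_1$. For $n\ge2$ we have $\e^{2a}(1-2a/n)^{n-3}\ge1$, so $g_2\ge1-1/n$. This is also true for $n=1$. Since $c_2\le2a^2$, the bound on $\nu_2$ follows.

(b) Let $1\le j<n$ and $z=(1-a)j$. We have
\[
\sum_{i=0}^{j-1}\log\Big(1-\frac in\Big)\ge\int_0^j\log\Big(1-\frac un\Big)\dd u=-j-(n-j)\log\Big(1-\frac jn\Big).
\]
Together with $-\log(1-aj/n)\ge aj/n$, this gives
\begin{equation}\label{eq:g}
\log g_j\ge\frac{aj}n+(n-j)\log\Big(1+\frac z{n-j}\Big)-z
\ge\frac{aj}n-\min\Big\{z,\frac{z^2}{2(n-j)}\Big\}.
\end{equation}
Hence $\nu_j^-\le c_jz^2/n$ for $j\le n/2$. For $j>n/2$, we simply use $\nu_j^-\le c_j\le2jc_j/n$. In all cases,
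\begin{equation}\label{eq:neg}
\frac{n\nu_j^-}j\le\big((1-a)^2j+2\big)c_j .
\end{equation}
Differentiating the identity $\sum_j(a\e^{-a})^jj^j/j!=1/(1-a)$ gives $\sum_jjc_j=a/(1-a)^2$. The sum of the right side of \eqref{eq:neg} over $j\ge2$ is therefore
\[
a\big(1-(1-a)^3\e^{-a}\big)+2a\big(1-(1-a)\e^{-a}\big)\le4a^2+4a^2 .
\]
This proves the first claim, and also the second when $a>1/4$. For $a\le1/4$, sum \eqref{eq:neg} over $j\ge3$ using $c_j\le(\e a)^j$.

(c) Let $1\le j<k\le n$. Then $a\ge3/4$ and $z\le1/4$. If $j\le n/2$, then \eqref{eq:g} gives $\log g_j\ge(aj-z^2)/n\ge0$. If $j>n/2$, it gives $\log g_j\ge a/2-z\ge0$.

(d) Shift the $j$ points in the definition of $\rho_j$ to the right by $1$. On the event in question, the $i$th smallest shifted point exceeds $i\theta$ for all $k\le i\le j$. The shifted sample has the law of a uniform sample from $[0,j\theta+1]$ conditioned to avoid $[0,1)$. The conditioning event has probability $(1+x/j)^{-j}\ge1/\e$. Thus $\rho_j\le\e\,\P(J'<k)$, where $J'$ is defined like $J$ from the unconditioned sample.

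The law of $J'$ is that of $J$ with $n$ replaced by $j$ and $a$ replaced by $a'=j\theta/(j\theta+1)$. Bounding a binomial probability by $1$, we get, for $i<k\le j$,
\[
\P(J'=i)\le\frac{1-a'}{1-a'i/j}\le\frac xj\cdot\frac j{j-k+1}\le\frac{kx}j .
\]
Summing over $0\le i<k$ completes the proof.
\end{proof}

\end{document}
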